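\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{ques}[defi]{Question}
\newtheorem*{main}{Main Theorem}

\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\FM}{{\mathbb{FM}}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cof}{{\mathsf{cof}}}
\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\ran}{{\mathrm{ran}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\sub}{\subseteq}
\newcommand{\omom}{\omega^\omega}
\newcommand{\omlom}{\omega^{<\omega}}
\newcommand{\ha}{{}^\frown}
\newcommand{\re}{{\upharpoonright}}

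\title{Tree ideals of large and of small cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove in ZFC that the ideal $fm^0$ of full splitting Miller forcing has cofinality larger than $\cc$. We also show that the statement ``$\cof(t^0)>\cc$ for every combinatorial tree forcing'' is independent of ZFC: it follows from $\cov(\M)=\cc$ and fails in the Sacks model. This answers questions of Brendle, Khomskii and Wohofsky.
\end{abstract}

\section{Introduction}

Brendle, Khomskii and Wohofsky~\cite{BKW} proved that the ideal $t^0$ of a combinatorial tree forcing satisfies $cf(\cof(t^0))>\cc$ if the forcing has the selective disjoint antichain property, and they verified this property for Laver and Miller forcing. They asked whether $\cof(t^0)>\cc$ holds for full splitting Miller forcing $\FM$, and whether it can fail for any combinatorial tree forcing at all \cite[Section 4]{BKW}. We settle both questions.

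\begin{main}\leavevmode
\begin{enumerate}
\item[(i)] In ZFC, $\cof(fm^0)>\cc$.
\item[(ii)] If $\cov(\M)=\cc$, then $\cof(t^0)>\cc$ for every combinatorial tree forcing.
\item[(iii)] In the Sacks model there is a combinatorial tree forcing with $\cof(t^0)=\cc$.
\end{enumerate}
\end{main}

Parts (i) and (ii) come from a weakening of the selective disjoint antichain property (Theorem~\ref{ncap}). A weakening is needed, because $\FM$ consistently lacks that property (Proposition~\ref{fmfails}). Part (iii) is Theorem~\ref{small}.

We write $[s]$ for the cone $\{y\in\omom:s\sub y\}$, $[T]$ for the set of branches of a tree $T$, and $T_s$ for the set of nodes of $T$ comparable with $s$. The framework is that of~\cite{BKW}.

\begin{defi}\label{ctf}
A set $\TT$ of subtrees of $\omlom$, ordered by inclusion, is a \emph{combinatorial tree forcing} if the following hold.
\begin{enumerate}
\item $\omlom\in\TT$.
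\item $T_s\in\TT$ whenever $s\in T\in\TT$.
\item Some continuous $f:\omom\to2^\omega$ has all its fibres of the form $[T]$ with $T\in\TT$.
\item Each $T\in\TT$ admits an order-preserving injection $i:\omlom\to T$ that induces a homeomorphism of $\omom$ onto $[T]$, such that a tree $S$ is in $\TT$ exactly when the downward closure of $i(S)$ is.
\end{enumerate}
The ideal $t^0$ consists of the sets $X\sub\omom$ such that every $T\in\TT$ has an extension $S\le T$ with $[S]\cap X=\emptyset$. Its \emph{cofinality} $\cof(t^0)$ is the least size of a \emph{basis}, that is, of a subfamily cofinal under inclusion.
\end{defi}

These clauses imply that conditions have no terminal nodes and that
\begin{enumerate}
\item[5.] every condition has $\cc$ many extensions with pairwise disjoint sets of branches.
\end{enumerate}
By 5, $X\in t^0$ as soon as every $T$ has an extension $S$ with $|[S]\cap X|<\cc$. In particular, sets of size $<\cc$ lie in $t^0$, and hence $\cof(t^0)\ge\cc$.

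The inequality $\cof(s^0)>\cc$ for the Marczewski ideal is due to Fremlin (see~\cite{JMS}). Building on~\cite{BKW}, Repick\'y~\cite{Re} showed that $\cof(\ell^0)\ge\dd({}^\cc\cc)$. Here $\dd({}^\cc\cc)$ is the least size of a family cofinal in ${}^\cc\cc$ under the pointwise order, and it exceeds $\cc$ by diagonalization. Shelah and Spinas~\cite{SS} consistently separated cofinalities of different tree ideals. Cie\'slak and Mart\'inez-Celis~\cite{CM} applied the criteria of~\cite{BKW} to Laver and Miller trees defined from ideals on $\omega$, and they also record the question about $fm^0$. That $\cof(t^0)>\cc$ holds under CH for forcings with fusion, including $\FM$, was observed in~\cite{BKW}.

The \emph{Sacks model} is the extension of a model of CH by a countable support iteration of Sacks forcing of length $\omega_2$. We use only the following facts about it.
\begin{enumerate}
\item[(S1)] $\dd=\aleph_1$ and $\cc=\aleph_2$.
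\item[(S2)] For every $X\sub\mathbb R$ of size $\cc$ there is a continuous $F:\mathbb R\to\mathbb R$ with $F(X)=[0,1]$.
\item[(S3)] Every set of reals of size $\cc$ is nonmeager in some perfect set.
\end{enumerate}
The last two go back to Miller~\cite{Mi}. For the form given here see Ciesielski and Pawlikowski~\cite{CP}.

\section{The non-covering antichain property}

In this section $\TT$ may be any nonempty family of trees without terminal nodes that satisfies clauses 2 and 5.

Recall from~\cite{BKW} that $\TT$ has the \emph{selective disjoint antichain property} if there are conditions $T_\alpha$, $\alpha<\cc$, with pairwise disjoint sets of branches, such that densely many $S$ either extend some $T_\alpha$ or satisfy $|[S]\cap[T_\alpha]|\le1$ for all $\alpha$. If the first alternative alone is dense, $\TT$ has the \emph{disjoint maximal antichain property}. We shall allow the intersections $[S]\cap[T_\alpha]$ to be large.

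\begin{defi}
$\TT$ has the \emph{non-covering antichain property} if there are conditions $T_\alpha$, $\alpha<\cc$, with pairwise disjoint sets of branches, and a set $\D\sub\TT$, such that
\begin{itemize}
\item every condition has an extension that belongs to $\D$ or extends some $T_\alpha$,
\item if $U\le T_\alpha$ for some $\alpha$, then $[U]$ cannot be covered by fewer than $\cc$ sets $[S]$ with $S\in\D$.
\end{itemize}
\end{defi}

This clearly follows from the selective disjoint antichain property. The next proof adapts the diagonal arguments of~\cite{JMS,BKW}, and the bound is the one Repick\'y obtained for $\ell^0$.

\begin{thm}\label{ncap}
If $\TT$ has the non-covering antichain property, then $\cof(t^0)\ge\dd({}^\cc\cc)>\cc$.
\end{thm}

\begin{proof}
List $\D$ as $(S_\beta:\beta<\lambda)$ with $\lambda\le\cc$, and list the extensions of $T_\alpha$ as $(U_{\alpha,\gamma}:\gamma<\cc)$. Choose $y_{\alpha,\gamma}\in[U_{\alpha,\gamma}]$ outside all $[S_\beta]$ with $\beta<\max(\alpha,\gamma)$. For $\varphi:\cc\to\cc$ put
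\[ X_\varphi=\{y_{\alpha,\gamma}:\alpha<\cc,\ \gamma\le\varphi(\alpha)\}. \]
Each $X_\varphi\cap[T_\alpha]$ has size $<\cc$. So does each $X_\varphi\cap[S_\beta]$, being contained in $\{y_{\alpha,\gamma}:\alpha,\gamma\le\beta\}$. Thus $X_\varphi\in t^0$.

Given $Y\in t^0$, choose $\psi_Y:\cc\to\cc$ such that $[U_{\alpha,\psi_Y(\alpha)}]\cap Y=\emptyset$ for all $\alpha$. If $X_\varphi\sub Y$, then $\varphi(\alpha)<\psi_Y(\alpha)$ for all $\alpha$. So a basis of $t^0$ yields a cofinal family in ${}^\cc\cc$.
\end{proof}

\begin{prop}\label{covM}
If $\cov(\M)=\cc$, then $\TT$ has the non-covering antichain property.
\end{prop}

\begin{proof}
Take any $(T_\alpha:\alpha<\cc)$ given by clause 5, and let $\D$ consist of the conditions incompatible with all $T_\alpha$. Let $U\le T_\alpha$ and $S\in\D$. No $U_s$ is contained in $S$, so $[S]\cap[U]$ is nowhere dense in $[U]$. The perfect Polish space $[U]$ is not a union of fewer than $\cov(\M)$ nowhere dense sets.
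\end{proof}

For $\F\sub[\omega]^\omega$ with $\omega\in\F$, let $\MM(\F)$ be the set of trees in which every node extends to a splitting node and the set of immediate successors of each splitting node belongs to $\F$. Clause 2 is clear. For clause 5, use every other splitting level to code a real.

\emph{Full splitting Miller forcing}~\cite{NR} is $\FM=\MM(\{\omega\})$, and $fm^0$ is its ideal.

\begin{thm}\label{fm}
Suppose there is a locally finite graph on $\omega$ such that every member of $\F$ contains an edge. Then $\MM(\F)$ has the non-covering antichain property. In particular, $\FM$ has this property.
\end{thm}

\begin{proof}
Define $f:\omom\to\omom$ by $f(y)(k)=y(2k+1)$. The fibres of $f$ are the sets of branches of conditions $T_\alpha$, $\alpha<\cc$. Let $\D$ be the set of conditions $S$ such that
\[ f([S_{t\ha m}])\cap f([S_{t\ha n}])=\emptyset \]
whenever $\{m,n\}$ is an edge and $t\ha m,t\ha n\in S$.

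Suppose that no extension of $T$ lies below a $T_\alpha$. Then $f$ is constant on no $[T_s]$, so every $f([T_s])$ is infinite. Given a splitting node $t$ of $T$, we can therefore choose branches $y_n\in[T_{t\ha n}]$, for $t\ha n\in T$, with pairwise distinct values $f(y_n)$. Since the graph is locally finite, there are open sets $O_n\ni f(y_n)$ with $O_m\cap O_n=\emptyset$ for adjacent $m,n$. Choose splitting nodes $t_n$ with $t\ha n\sub t_n\sub y_n$ and $f([T_{t_n}])\sub O_n$. Start with the stem of $T$, and repeat this step at each chosen node. The chosen nodes generate an extension of $T$ in $\D$.

Now let $U\le T_\alpha$. Keeping just the two endpoints of one edge at each splitting node, we obtain a perfect set $P\sub[U]$. Any two points of $P$ have the same value under $f$, and their first differing entries form an edge. Hence $|P\cap[S]|\le1$ for all $S\in\D$, and fewer than $\cc$ such sets cannot cover $[U]$.
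\end{proof}

Parts (i) and (ii) of the Main Theorem follow. The next result shows that (i) cannot be obtained from the criterion of~\cite{BKW}. Its proof uses the mechanism by which $\FM$ adds a Cohen real~\cite{NR}.

\begin{prop}\label{fmfails}
Under {\rm(S3)}, $\FM$ has neither the selective disjoint antichain property nor the disjoint maximal antichain property.
\end{prop}

\begin{proof}
Let $A$ be a set of $\cc$ conditions with pairwise disjoint sets of branches. Identify a tree with the pair consisting of its set of nodes and its set of splitting nodes, so that $A$ is a subset of a Cantor space. By (S3) there is a perfect set $Q$ such that $A$ is nonmeager in every nonempty open subset of $Q$. We work in $Q$.

Choose nodes $t_s$ and nonempty open sets $O_s$, for $s\in\omlom$, such that
\begin{itemize}
\item every tree in $A\cap O_s$ splits at $t_s$,
\item $t_s\ha n\sub t_{s\ha n}$ and $O_{s\ha n}\sub O_s$,
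\item every nonempty open subset of $O_s$ contains $O_{s\ha n}$ for infinitely many $n$.
\end{itemize}
For the recursive step, take a tree from $A$ in the $n$-th nonempty basic open subset of $O_s$, and let $t_{s\ha n}$ be one of its splitting nodes extending $t_s\ha n$. Then shrink that open set to the clopen requirement that $t_{s\ha n}$ splits. The $t_s$ generate a condition $S\in\FM$.

Let $S'\le S$, and let $I$ be the set of $s$ such that $S'$ splits at $t_s$. For $s\in I$, every $s\ha n$ has an extension in $I$. Thus for each $m$ the set
\[ G_{s,m}=\bigcup\{O_{s'}:s'\in I\text{ and }s'\supseteq s\ha n\text{ for some }n\ge m\} \]
is dense and open in $O_s$. Fix $s_0\in I$. Uncountably many $T\in A\cap O_{s_0}$ avoid all the nowhere dense sets $O_s\setminus G_{s,m}$. For such a $T$, the set $\{t_s:s\in I,\ T\in O_s\}$ is a nonempty subset of $S'\cap T$ in which every node has two incompatible extensions. So $[S']\cap[T]$ is uncountable. Hence no extension of $S$ satisfies either alternative of the selective disjoint antichain property.
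\end{proof}

\section{A tree ideal of cofinality $\cc$}

\begin{defi}
The \emph{mapping property} is the statement that for every $X\sub\omom$ of size $\cc$ there are a compact $P\sub\omom$ and a continuous $F:P\to2^\omega$ with $F(X\cap P)=2^\omega$.
\end{defi}

This holds in the Sacks model. Indeed, by (S1) some compact set contains $\cc$ points of $X$. Embed it into $\mathbb R$, apply (S2), and take the preimage of the Cantor set. So the following theorem gives part (iii) of the Main Theorem.

\begin{thm}\label{small}
Assume the mapping property. There is a combinatorial tree forcing $\TT$ such that every member of $t^0$ is contained in the union of a $G_\delta$ set from $t^0$ and a set of size $<\cc$. If $\cc$ is regular, then $\cof(t^0)=\cc$.
\end{thm}

The forcing is constructed in ZFC. Its conditions will all contain certain standard closed sets, called pieces. For each set $X$ that is large in a suitable sense, the mapping property provides an embedding that sends every piece to a set meeting $X$. We make the range of this embedding a condition, which puts $X$ outside $t^0$. Pieces also serve as labels that keep different embeddings apart.

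\subsection*{Pieces and embeddings}

For a closed set $C$, let $\tr(C)$ be the tree of initial segments of its points. A \emph{portion} of $C$ is a set $C\cap[t]$ with $t\in\tr(C)$.

Identify $\omega$ with $\omega\times\omega$, and call its elements \emph{letters}. A letter of the form $(p,0)$ is a \emph{break}. For $y=((p_j,d_j):j\in\omega)$ put $f(y)(j)=p_j\bmod2$. The \emph{type} of $y$ is the set of all $x\in2^\omega$ such that some shift of $x$ equals some shift of $f(y)$. Types are countable. Adding or deleting a finite prefix does not change the type of a point.

For $n\ge1$ and $a\in\{0,\dots,2^n-1\}^\omega$, let
\[ K(n,a)=\{y: p_j\equiv a(j)\ (\mathrm{mod}\ 2^n)\text{ and }d_j\ge1\text{ for all }j\}. \]
A \emph{piece} with \emph{root} $u$ is a set of the form $u\ha K(n,a)$. Pieces are closed, and their portions are pieces. All points of a piece have finitely many breaks and a common type, which we call the type of the piece. By the Baire category theorem, no piece is covered by countably many compact sets.

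An \emph{embedding} is a map $e:\omlom\to\omlom$ that preserves strict inclusion and incompatibility, and for which the induced map $\bar e(y)=\bigcup_k e(y\re k)$ has closed range. Then $\bar e([u])=\ran(\bar e)\cap[e(u)]$, and $\bar e$ is a homeomorphism onto its range. Embeddings are closed under composition. The \emph{section} $e/v$ is the embedding defined by $e(v\ha t)=e(v)\ha(e/v)(t)$. Note that
\begin{equation}\label{sec}
(e/v)/u=e/(v\ha u),\qquad (e\circ e')/v=(e/e'(v))\circ(e'/v).
\end{equation}

For $x\in2^\omega$, let $h_x$ be the embedding that replaces the letter $(p,d)$ at position $j$ by $(2p+x(j),d)$. Then $\ran(\bar h_x)=f^{-1}(\{x\})$, and the sections of $h_x$ are the $h_{x'}$ with $x'$ a shift of $x$. Moreover, $\bar h_x$ maps pieces onto pieces and preserves breaks.

Call a nonempty closed set $C$ \emph{rich} if each of its portions contains pieces of $\cc$ many types as well as a point with infinitely many breaks. A \emph{scheme} consists of a rich set $C$ together with nonempty compact sets $P_{t,n}\sub C\cap[t]$ and continuous maps
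\[ F_{t,n}:P_{t,n}\to\{0,\dots,2^n-1\}^\omega\qquad(t\in\tr(C),\ n\ge1). \]
A set $X$ \emph{fits} the scheme if every $F_{t,n}$ maps $X\cap P_{t,n}$ onto $\{0,\dots,2^n-1\}^\omega$. There are $\cc$ many schemes. Fix an enumeration of them in order type $\cc$.

\begin{lem}\label{gen}
There are embeddings $g_\alpha$ and pairwise disjoint countable families $\PP_\alpha$ of pieces, for $\alpha<\cc$, such that distinct members of $\bigcup_\alpha\PP_\alpha$ have distinct types, and such that for each $\alpha$ and each piece $K$ with root $v$:
\begin{enumerate}
\item[(a)] $\bar g_\alpha(K)$ contains a point with infinitely many breaks;
\item[(b)] for infinitely many $\Pi\in\PP_\alpha$, we have $\Pi\sub[g_\alpha(v)]$ and $\Pi\cap\bar g_\alpha(K)$ contains a piece;
\item[(c)] if $K\sub\ran(\bar g_\alpha)$, then $K$ meets a member of $\PP_\alpha$;
\item[(d)] if $X$ fits the $\alpha$-th scheme, then $\bar g_\alpha(K)\cap X\ne\emptyset$.
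\end{enumerate}
\end{lem}

\begin{proof}
We proceed by recursion on $\alpha$. Let $(C,(P_{t,n},F_{t,n}))$ be the $\alpha$-th scheme, and write $g=g_\alpha$. To \emph{mark} a piece means to put it into $\PP_\alpha$. We always mark a piece whose type differs from those of all pieces marked so far, including at earlier stages. Since $C$ is rich, such a piece exists in every portion of $C$.

By recursion on $v\in\omlom$ we define $g(v)\in\tr(C)$ and assign one of two roles to $v$:
\begin{itemize}
\item $v$ \emph{copies} a marked piece $\Pi=u\ha K(n,a)\sub C$ at step $j$, in which case $g(v)\in\tr(\Pi)$ has length $|u|+j$;
\item $v$ \emph{follows} a pair $(P,F)$ from the scheme at step $j$, in which case $g(v)\in\tr(P)$.
\end{itemize}
To begin, mark a piece in $C$, let $g(\emptyset)$ be its root, and let $\emptyset$ copy it at step $0$.

Suppose that $r=g(v)$ is defined. We first declare certain letters $b$ \emph{regular} at $v$ and define $g(v\ha b)$ for them. The node $v\ha b$ keeps the role of $v$, at step $j+1$. We also choose a node $r^*\supsetneq r$ in $\tr(C)$ that is incompatible with all these $g(v\ha b)$.

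If $v$ copies $u\ha K(n,a)$ at step $j$, the regular letters are the $(p,2d)$ with $d\ge1$. Put
\[ g(v\ha(p,2d))=r\ha(2^{n+1}p+a(j),d),\qquad r^*=r\ha(2^n+a(j),1). \]

If $v$ follows $(P,F)$ at step $j$, choose $\ell>|r|$ so large that $z\re\ell$ determines $F(z)(j)$ for $z\in P$, and that some $r^*\in\tr(C)\setminus\tr(P)$ of length $\ell$ extends $r$. This is possible because $P$ is compact, while $C\cap[r]$ contains a piece. Let $r_1,\dots,r_m$ be the extensions of $r$ of length $\ell$ in $\tr(P)$, and let $a_k$ be the value of $F(z)(j)$ determined by $r_k$. The regular letters are the $(a_k,2k)$ with $1\le k\le m$, and $g(v\ha(a_k,2k))=r_k$.

All other letters are \emph{fresh} at $v$. In particular, every $(p,d)$ with $d$ odd is fresh. By richness there is $r^{**}\supseteq r^*$ that contains a break at a position $\ge|r|$ and has infinitely many immediate successors in $\tr(C)$. Assign distinct such successors $t_b$ to the fresh letters $b$.
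\begin{itemize}
\item If $b=(p,2n+1)$ with $n\ge1$, put $g(v\ha b)=t_b$, and let $v\ha b$ follow $(P_{t_b,n},F_{t_b,n})$ at step $0$.
\item For any other fresh $b$, mark a piece in $C\cap[t_b]$, let $g(v\ha b)$ be its root, and let $v\ha b$ copy it at step $0$.
\end{itemize}

For each $v$, the cones $[g(v\ha b)]$ are pairwise disjoint and form a locally finite family. Hence $\bigcup_{|v|=k}[g(v)]$ is closed for every $k$. The intersection of these sets is $\ran(\bar g)$, so $g$ is an embedding.

If $y$ takes infinitely many fresh steps, then $\bar g(y)$ has infinitely many breaks. Otherwise $\bar g(y)$ lies in a marked piece or in one of the countably many compact sets $P_{t,n}$. This gives (c). It also gives (a), since every piece contains a point with $d_j=1$ for almost all $j$.

Now let $K=v\ha K(m,a')$. For (b), take any of the infinitely many $p\equiv a'(0)\pmod{2^m}$. The node $v\ha(p,1)$ starts copying a newly marked piece $\Pi=u\ha K(n,a)\sub[g(v)]$. The points of $K$ that pass through $v\ha(p,1)$ and then take only regular steps are mapped onto the piece
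\[ u\ha K(m+n+1,a'')\sub\Pi,\quad\text{where }a''(j)=2^{n+1}a'(j+1)+a(j). \]

For (d), note that $v'=v\ha(a'(0),2m+1)$ starts following a pair $(P_{t,m},F_{t,m})$. Choose $z\in X\cap P_{t,m}$ with $F_{t,m}(z)(j)=a'(j+1)$ for all $j$. Then $z=\bar g(y)$ for a point $y$ that extends $v'$ by regular letters of the form $(a'(j+1),2k_j)$ with $k_j\ge1$. This $y$ belongs to $K$.
\end{proof}

\subsection*{The forcing}

The embeddings $h_x$ and $g_\alpha$ are the \emph{generators}. A \emph{chart} of length $k\ge0$ is an embedding
\[ \varphi(t)=s\ha(e_1\circ\dots\circ e_k)(t), \]
where $s\in\omlom$ and each $e_i$ is a section of a generator. Thus $\varphi(\emptyset)=s$. Generators are charts, and by \eqref{sec} charts are closed under composition. Also by \eqref{sec}, $\varphi_u(t)=\varphi(u\ha t)$ is a chart of the same length as $\varphi$, and $\ran(\bar\varphi_u)=\ran(\bar\varphi)\cap[\varphi(u)]$.

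A \emph{basic set} of length $k$ is a set $\ran(\bar\varphi)$, where $\varphi$ is a chart of length $k$. The basic sets of length $0$ are the cones. For a chart $\varphi$ of length $k+1$ we can write
\begin{equation}\label{nf}
\ran(\bar\varphi)=\varphi(\emptyset)\ha D,\qquad s'\ha D=\bar g'(B'),
\end{equation}
where $s'\in\omlom$, $g'$ is a generator, and $B'$ is basic of length $k$. Indeed, if $e_1=g'/v$, take $s'=g'(v)$ and $B'=v\ha\ran(\overline{e_2\circ\dots\circ e_{k+1}})$. If $g'$ is one of the $h_x$, we may take $v=s'=\emptyset$.

A \emph{condition} is a nonempty closed set $C$ each point of which lies in a basic set that is relatively open in $C$. Put
\[ \TT=\{\tr(C):C\text{ is a condition}\}. \]
Basic sets are conditions. Passing from $\varphi$ to $\varphi_u$, we see that each point of a condition $C$ has arbitrarily long initial segments $s$ such that $C\cap[s]=\ran(\bar\varphi)$ for a chart $\varphi$ with $\varphi(\emptyset)=s$. In particular, portions of conditions are conditions.

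\begin{lem}\label{large}
Every condition contains a piece and a point with infinitely many breaks.
\end{lem}

\begin{proof}
It suffices to treat basic sets, and we use induction on the length. The assertion is clear for cones, and it is unaffected by a change of prefix. Each $\bar h_x$ preserves it, and so does each $\bar g_\alpha$ by Lemma~\ref{gen}(a) and (b). Now use \eqref{nf}.
\end{proof}

The next lemma is the key to homogeneity.

\begin{lem}\label{rigid}
Let $\varphi$ be a chart and $S$ a closed set. Then $S$ is a condition if and only if $\bar\varphi(S)$ is.
\end{lem}

\begin{proof}
The forward implication holds because charts are closed under composition. The converse is clear when $\varphi$ merely adds a prefix. Since $g(v)\ha\overline{g/v}(S)=\bar g(v\ha S)$, it is then enough to prove the converse for a generator $g$.

So suppose that $\bar g(S)$ is a condition, and let $y\in S$. Choose $s\sub\bar g(y)$ such that $B=\bar g(S)\cap[s]$ is the range of $\bar\psi$ for a chart $\psi$ with $\psi(\emptyset)=s$. We show that $\bar g^{-1}(B)$, a relatively open neighbourhood of $y$ in $S$, is basic.

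The pieces in $\ran(\bar g)$ have only countably many types; for $g=g_\alpha$ this follows from Lemma~\ref{gen}(c). So $B$ is not a cone, and $\psi$ has positive length. Write $B=s\ha D$ and $s'\ha D=\bar g'(B')$ as in \eqref{nf}.

{\sf Case 1.} $g=h_x$ and $g'=h_{x'}$. We may assume $s'=\emptyset$. Write $s=h_x(u)$. Since $s\ha D\sub f^{-1}(\{x\})$ and $D\sub f^{-1}(\{x'\})$, we have $h_{x'}=h_x/u$. Hence $\bar g^{-1}(B)=u\ha B'$ is basic.

{\sf Case 2.} $g=h_x$ and $g'=g_\beta$. By Lemmas~\ref{large} and~\ref{gen}(b), $D$ has points of different types. But all points of $\ran(\bar h_x)$ have the same type, so this case cannot occur.

{\sf Case 3.} $g=g_\alpha$ and $g'=h_{x'}$. All points of $B$ have the same type. Every portion of $B$ contains a piece, so by Lemma~\ref{gen}(c) it meets the unique $\Pi\in\PP_\alpha$ of that type. As $\Pi$ is closed, $B\sub\Pi$. But $B$ has a point with infinitely many breaks, so this case cannot occur either.

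{\sf Case 4.} $g=g_\alpha$ and $g'=g_\beta$. Let $t\in\tr(D)$. The preimage of $s'\ha(D\cap[t])$ under $\bar g_\beta$ is nonempty and relatively open in $B'$, so it contains a piece. Shrinking this piece, we may assume that its root $v$ satisfies $g_\beta(v)\supseteq s'\ha t$. By Lemma~\ref{gen}(b) there are $\Pi\in\PP_\beta$ and a piece $L\sub D\cap[t]$ with
\[ s'\ha L\sub\Pi\sub[s'\ha t]. \]
The piece $s\ha L$ lies in $\ran(\bar g_\alpha)$, so it meets a member of $\PP_\alpha$. This member has the type of $\Pi$ and therefore equals $\Pi$. It follows that $\alpha=\beta$ and that $s\ha t$ is compatible with $s'\ha t$.

As $t$ was arbitrary, $s\ha z=s'\ha z$ for all $z\in D$. For $s\ne s'$ this equation has at most one solution, and $D$ is infinite. So $s=s'$, and $\bar g^{-1}(B)=B'$ is basic.
\end{proof}

\begin{lem}
$\TT$ is a combinatorial tree forcing.
\end{lem}

\begin{proof}
Clauses 1 and 2 of Definition~\ref{ctf} are clear. Clause 3 holds because $f^{-1}(\{x\})=\ran(\bar h_x)$.

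For clause 4, let $C$ be a condition. Consider the minimal nodes $s$ such that $C\cap[s]=\ran(\bar\varphi)$ for a chart $\varphi$ with $\varphi(\emptyset)=s$. They give a partition of $C$ into portions. Fix a witnessing chart for each, and replace each of these charts $\varphi$ by all the $\varphi_{\langle k\rangle}$, $k\in\omega$. We obtain charts $\varphi^n$, $n\in\omega$, such that the nodes $s_n=\varphi^n(\emptyset)$ are nonempty and pairwise incompatible, and the sets $\ran(\bar\varphi^n)=C\cap[s_n]$ partition $C$.

Define $i(\emptyset)=\emptyset$ and $i(n\ha t)=\varphi^n(t)$. Then $i$ is an embedding and $\ran(\bar i)=C$. Being a condition is a local property of nonempty closed sets. Applying Lemma~\ref{rigid} in each cone $[\langle n\rangle]$, we see that a closed set $S$ is a condition if and only if $\bar i(S)$ is. This proves clause 4 for trees without terminal nodes. If a tree has a terminal node, then so does the downward closure of its image, and neither belongs to $\TT$.
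\end{proof}

\subsection*{The ideal}

From now on we assume the mapping property.

\begin{lem}\label{part}
For each $X\in t^0$ there is a partition of $\omom$ into countably many closed sets $D$, each of one of the following kinds:
\begin{enumerate}
\item[(I)] $|D\cap X|<\cc$;
\item[(II)] the pieces contained in $D$ have only countably many types;
\item[(III)] $D$ has no point with infinitely many breaks.
\end{enumerate}
\end{lem}

\begin{proof}
First note that a closed set $D$ not of kind (II) contains pieces of $\cc$ many types. Indeed, for fixed $u$ and $n$, the set $\{a:u\ha K(n,a)\sub D\}$ is compact. Hence so is its image under coordinatewise reduction modulo $2$. One of these countably many images must be uncountable, and it then has size $\cc$.

We claim that every nonempty closed set $C$ has a portion of one of the three kinds. Otherwise $C$ is rich, and each of its portions contains $\cc$ points of $X$. By the mapping property, $X$ fits a scheme on $C$, say the $\alpha$-th. Let $R$ be any condition contained in the condition $\ran(\bar g_\alpha)$. By Lemma~\ref{rigid}, $\bar g_\alpha^{-1}(R)$ is a condition, so it contains a piece. By Lemma~\ref{gen}(d), $R$ meets $X$. This contradicts $X\in t^0$.

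Now start with $\omom$ and repeatedly remove such a portion from the remaining closed set, taking intersections at limit stages. No cone is used twice, so we reach the empty set at a countable stage.
\end{proof}

\begin{lem}\label{cover}
For each $k\in\omega$ and $X\in t^0$ there is a countable family $\C_k(X)$ of closed sets, each meeting $X$ in fewer than $\cc$ points, such that every basic set of length $\le k$ contains a condition that lies in a member of $\C_k(X)$.
\end{lem}

\begin{proof}
We use induction on $k$, simultaneously for all $X$. Fix a partition for $X$ as in Lemma~\ref{part}, and put its members of kind (I) into $\C_k(X)$.

By the Baire category theorem, a basic set of length $\le k$ has a basic subset $B$ of the same length that is contained in a single member $D$ of the partition. By Lemma~\ref{large}, $D$ is not of kind (III). If $D$ is of kind (I), there is nothing more to do. If $D$ is of kind (II), then $B$ is not a cone. This settles the case $k=0$.

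For $k>0$, let $Z$ be the countable set of types of pieces contained in members of kind (II). Let $\Phi$ be the set of charts $t\mapsto s\ha e(t)$ such that
\begin{itemize}
\item either $e=h_x$ and $x$ belongs to a type in $Z$,
\item or $e$ is a section of some $g_\alpha$, and a member of $\PP_\alpha$ has its type in $Z$.
\end{itemize}
Types are countable and marked pieces have distinct types, so $\Phi$ is countable. A set $B$ as above that lies in a member of kind (II) contains a piece whose type is in $Z$. Using Lemma~\ref{gen}(c), we conclude that $B=\bar\varphi(B')$ for some $\varphi\in\Phi$ and some basic set $B'$ of length $\le k-1$.

By Lemma~\ref{rigid}, $\bar\varphi^{-1}(X)\in t^0$ for every chart $\varphi$. It therefore suffices to add to $\C_k(X)$ all sets $\bar\varphi(C)$ with $\varphi\in\Phi$ and $C\in\C_{k-1}(\bar\varphi^{-1}(X))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
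Let $X\in t^0$, and let $W$ be the union of all members of the families $\C_k(X)$, $k\in\omega$. Then $W$ is $F_\sigma$, and $|X\cap W|<\cc$ because $cf(\cc)>\omega$. Every condition contains a basic set, hence a condition lying in $W$. So $\omom\setminus W$ is a $G_\delta$ set in $t^0$, and
\[ X\sub(\omom\setminus W)\cup(X\cap W). \]

Suppose $\cc$ is regular, and well-order $\omom$ in type $\cc$. Every set of size $<\cc$ lies in a proper initial segment. The unions of a $G_\delta$ set from $t^0$ with a proper initial segment thus form a basis of size $\cc$.
\end{proof}

\section{Problems}

The criterion of~\cite{BKW} gives $cf(\cof(t^0))>\cc$. Our weaker hypothesis gives $\cof(t^0)\ge\dd({}^\cc\cc)$, and we have not been able to recover the statement about the cofinality of this cardinal.

\begin{ques}
Does ZFC prove $cf(\cof(fm^0))>\cc$?
\end{ques}

The ideal of Theorem~\ref{small} is not a $\sigma$-ideal. It contains all compact sets by Lemma~\ref{large}, while a $\sigma$-compact set can fit a scheme.

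\begin{ques}
Does ZFC prove $\cof(t^0)>\cc$ for all combinatorial tree forcings whose ideal is a $\sigma$-ideal?
\end{ques}

Theorems~\ref{ncap} and~\ref{fm} show in ZFC that $fm^0$ has no Borel basis. The ideal of Theorem~\ref{small} has a $G_\delta$ basis modulo sets of size $<\cc$. We leave open the following two questions from~\cite{BKW}.

\begin{ques}
Can the ideal of a combinatorial tree forcing consistently have a Borel basis? Does ZFC prove the disjoint maximal antichain property for Laver or Miller forcing?
\end{ques}

\begin{thebibliography}{BKW}

\bibitem[BKW]{BKW} J. Brendle, Y. Khomskii and W. Wohofsky, \emph{Cofinalities of Marczewski-like ideals}, Colloq. Math. 150 (2017), 269--279.

\bibitem[CP]{CP} K. Ciesielski and J. Pawlikowski, \emph{Covering Property Axiom $\mathrm{CPA}_{\mathrm{cube}}$ and its consequences}, Fund. Math. 176 (2003), 63--75.

\bibitem[CM]{CM} A. Cie\'slak and A. Mart\'inez-Celis, \emph{On ideals related to Laver and Miller trees}, arXiv:2312.01387.

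\bibitem[JMS]{JMS} H. Judah, A. W. Miller and S. Shelah, \emph{Sacks forcing, Laver forcing, and Martin's axiom}, Arch. Math. Logic 31 (1992), 145--161.

\bibitem[Mi]{Mi} A. W. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic 48 (1983), 575--584.

\bibitem[NR]{NR} L. Newelski and A. Ros{\l}anowski, \emph{The ideal determined by the unsymmetric game}, Proc. Amer. Math. Soc. 117 (1993), 823--831.

\bibitem[Re]{Re} M. Repick\'y, \emph{Cofinality of the Laver ideal}, Arch. Math. Logic 55 (2016).

\bibitem[SS]{SS} S. Shelah and O. Spinas, \emph{Different cofinalities of tree ideals}, Ann. Pure Appl. Logic 174 (2023).

\end{thebibliography}

\end{document}
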